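\documentclass[11pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\parityP}{{\oplus}\mathsf{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Tracing and reachability are PSPACE-complete]
{Monodromy of nested square roots: Tracing and reachability in dynamic geometry are PSPACE-complete}
\author{Claude}
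\date{Autonomous unpublished manuscript}


\begin{abstract}
Richter-Gebert and Kortenkamp proved that it is NP-hard to follow a construction by ruler and angle bisector as its free points move, and NP-hard to decide whether one position of the construction can be moved to another. We show that both problems are PSPACE-complete, even for constructions with one free point that never degenerate. The same holds for the analytic continuation of nested square roots along a segment, and for following a nonsingular path of a linear homotopy between quadratic systems.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General notation}

We identify the Euclidean plane with $\CC$, write $O$ for its origin, and regard it as part of the real projective plane. Points of $\CC$ are called \emph{finite}. We write $P\vee Q$ for the line through two distinct points and $\ell\wedge\ell'$ for the common point of two distinct lines. A point or line is \emph{rational} if it has rational homogeneous coordinates.

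If a line $\ell$ through $O$ makes an angle $\theta$ with the real axis, we set
\[ u(\ell):=e^{2i\theta}. \]
The map $u$ is a homeomorphism from the set of lines through $O$ to the unit circle. A \emph{bisector} of two lines $\ell_1,\ell_2$ through $O$, which are allowed to coincide, is a line $\ell$ through $O$ such that
\begin{equation}
\label{eq:bisector}
u(\ell)^2=u(\ell_1)u(\ell_2).
\end{equation}
There are always exactly two bisectors, and they are perpendicular.

Integers are written in binary. Unless we say otherwise, hardness refers to polynomial-time many-one reductions.

\subsection{Constructions in motion}

A \emph{construction} is a finite list of instructions. Each one introduces a free point, a fixed rational point, the join of two earlier points, the meet of two earlier lines, or a bisector of two earlier lines. An \emph{instance} assigns a point or line to each instruction in accordance with these rules. In particular, the two inputs of a join or meet must be distinct; if they coincide, we say that the instruction \emph{degenerates}. The instances form a subspace of a product of projective planes, called the \emph{configuration space}.

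The free points do not determine the instance, since each bisector involves a choice. When the free points move, it is natural to make these choices by continuity. The outcome then depends on the history of the motion. For example, if $\ell_1$ is fixed and $\ell_2$ turns through an angle $\pi$, then $\ell_2$ returns to its original position while the two bisectors are exchanged. Following such motions is the basic task of dynamic geometry, and it leads to two decision problems.

\begin{defin}
\label{def:problems}
The input to each of the following problems is a construction with two rational instances $A$ and $B$ whose free points are finite.
\begin{enumerate}
\item \textsc{Tracing}. Let each free point move at constant speed along the segment from its position in $A$ to its position in $B$, during the time interval $[0,1]$. Does this motion extend to a continuous path of instances from $A$ to $B$?
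\item \textsc{Reachability}. Is there any continuous path of instances from $A$ to $B$?
\end{enumerate}
\end{defin}

\subsection{The work of Richter-Gebert and Kortenkamp}

In \cite{RK}, Richter-Gebert and Kortenkamp prove that both problems are $\NP$-hard. They also prove that reachability becomes $\PSPACE$-hard in a larger model, in which an additional sidedness test must be satisfied throughout the motion. Their results leave open the complexity of tracing, and the complexity of reachability without such a test. Denner-Broser \cite{DB} gave algebraic decision procedures for tracing and reachability problems, and Kranich \cite{Kra} studied algorithms for continuous motion. We know of no improvement on the lower bounds of \cite{RK}.

Other problems about continuous motion are known to be $\PSPACE$-hard, including motion among obstacles \cite{Reif}, the motion of linkages \cite{HJW}, and homotopy methods for equilibria \cite{GPS}. Those problems allow constraints that act in both directions between the parts of a system. In a construction, information flows only from earlier objects to later ones. Moreover, in the tracing problem the motion of the free points is prescribed, so there is no path to search for.

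\subsection{Our results}

We determine the complexity of both problems in Definition~\ref{def:problems}. The main step is Theorem~\ref{thm:realize}, which realizes any automorphism of a finite binary rooted tree as the monodromy of a tower of bisectors. If the automorphism is described by Boolean circuits, then the size of the tower is proportional to the size of that description. The simulation is exact, so it needs no estimates. We then prove in Theorem~\ref{thm:power} that it is $\PSPACE$-hard to evaluate a large power of such an automorphism.

Three of our tools come from \cite{RK}: von Staudt's constructions for arithmetic, high powers of a point on the unit circle to run through exponentially many cases (an idea going back to Plaisted \cite{Pla}), and iterated bisectors to record winding. What we add is a way for later instructions to read the bit stored by a pair of bisectors at the very moment when that bit may be changing. The upper bounds are direct applications of a theorem of Canny \cite{Can88}.

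\subsection{Radicals and homotopies}

By equation~\eqref{eq:bisector}, bisecting an angle amounts to extracting a complex square root. Our method therefore applies to two algebraic problems as well.

A \emph{radical program} is a list of variables $y_0,\ldots,y_r$, where $y_0$ is the input. Every later variable is declared to be a constant in $\QQ(i)$, or the sum, difference, product, or quotient of two earlier variables, or a square root of an earlier variable. An \emph{instance} is a vector in $\CC^{r+1}$ that satisfies these relations and in which all divisors and radicands are nonzero.

\begin{defin}
\label{def:algebraic}
We consider the following problems.
\begin{enumerate}
\item \textsc{Continuation}. The input is a radical program and two instances $A,B$ over $\QQ(i)$, with $y_0=0$ in $A$ and $y_0=1$ in $B$. Is there a continuous path of instances $y(t)$ from $A$ to $B$ with $y_0(t)=t$ for $0\leq t\leq 1$?
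\item \textsc{Homotopy}. The input is a pair of polynomial maps $F_0,F_1:\CC^r\to\CC^r$ of degree at most $2$ over $\QQ(i)$, with respective nonsingular zeros $A,B\in\QQ(i)^r$. Is there a continuous path $y(t)$ from $A$ to $B$ such that $y(t)$ is a nonsingular zero of $(1-t)F_0+tF_1$ for $0\leq t\leq 1$?
\end{enumerate}
\end{defin}

\subsection{Main result}

Our main theorem is stated here for constructions. Theorem~\ref{thm:general} extends it to the problems of Definition~\ref{def:algebraic}.

\begin{thm}
\label{thm:main}
\textsc{Tracing} and \textsc{Reachability} are $\PSPACE$-complete. Both remain $\PSPACE$-hard for inputs with all of the following properties.
\begin{enumerate}
\item There is one free point, located at $0$ in $A$ and at $1$ in $B$.
\item No instruction degenerates, for any finite position of the free point and any choice of bisectors.
\item The configuration space is a disjoint union of copies of the plane.
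\item The points and lines of $A$ and $B$ belong to a fixed finite set, independent of the input.
\end{enumerate}
\end{thm}

The number of bisectors in these constructions grows with the input. We show in Theorem~\ref{thm:parity} that two bisectors, or one complex square root, already give $\parityP$-hardness. We do not determine the complexity of reachability along arbitrary \emph{complex} paths; see Remark~\ref{rem:complex}.

\subsection{Outline of the paper}

In Section~\ref{sec:prelim}, we introduce a class of real programs that can be translated both into constructions and into radical programs, and we recall Canny's theorem. In Section~\ref{sec:two}, we analyze a single stored bit in Lemma~\ref{lem:switch} and deduce the result for two bisectors. In Section~\ref{sec:nested}, we treat tree automorphisms, first as a computational problem and then as monodromy. Section~\ref{sec:obtain} contains the upper bounds and the proof of Theorem~\ref{thm:general}, which includes Theorem~\ref{thm:main}.

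\section{Preliminary results}
\label{sec:prelim}

\subsection{Arithmetic with ruler and bisector}

\begin{defin}
\label{def:angle}
An \emph{angle program} is a straight-line program over $\RR$ with one input $x$, the constants $0$ and $1$, the four arithmetic operations, and one further operation, called a \emph{root step}. A root step takes two earlier values $p,q$ with $w:=p+iq\neq 0$, chooses $v\in\CC$ such that
\[ v^4=w/\overline{w}, \]
and returns $\re v$ and $\im v$.

A \emph{run} is the list of all values obtained from an input and a sequence of such choices. The program is \emph{regular} if no input $x\in\RR$ and no sequence of choices leads to a division by zero or to a root step with $w=0$.
\end{defin}

We use complex arithmetic freely in angle programs, by working with real and imaginary parts. If a regular program has $k$ root steps, then its runs form a covering space of the $x$-line with $4^k$ sheets. Thus, each run at $x=0$ extends uniquely to a continuous family of runs over $\RR$. We call the member of this family at $x=1$ the \emph{continuation} of the given run.

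The following lemma is von Staudt's arithmetic, arranged so that no special values cause a degeneration.

\begin{lemma}
\label{lem:translate}
From a regular angle program with $k$ root steps, one can compute the following in polynomial time.
\begin{enumerate}
\item A construction with one free point $P$ and $2k$ bisectors, whose configuration space is homeomorphic to the space of pairs consisting of a finite point $P$ and a run with input $\re P$. No instruction degenerates when $P$ is finite.
\item A radical program with $2k$ square roots, whose instances with real input correspond homeomorphically to the runs. For real input and any choice of square roots, all divisors are nonzero and all radicands have absolute value $1$.
\end{enumerate}
In both cases, each step of the angle program is replaced by a bounded number of instructions. Their values depend only on the inputs and outputs of that step, and they are rational (respectively, in $\QQ(i)$) if those inputs and outputs are rational.
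\end{lemma}

\begin{proof}
We use coordinates $(X,Y)$ in the plane. Let $\ell_\infty$ be the line at infinity, and let $E_m\in\ell_\infty$ be the point on the lines of slope $m$. We represent a real number $a$ by the point $(a,0)$.

\medskip

\textbf{Step 1}. Intersect $P\vee E_\infty$ with the real axis to obtain a point $P'$, and include the instruction $P'\vee E_0$. If $P$ is finite, then none of these instructions degenerates, and $P'$ represents $\re P$. If $P$ is not finite, then either $P=E_\infty$ or $P'=E_0$. Hence $P$ is finite in every instance.

\medskip

\textbf{Step 2}. Joining a finite point to $E_m$ never degenerates, and neither does intersecting two lines of different slopes. Using only the slopes $0,\infty,1,-1$ and the two axes, we can therefore pass from $(a,0)$ and $(b,0)$ to $(a,b)$. In the same way, we can pass from $(a,b)$ to each of
\[ (a,0),\qquad (b,0),\qquad (a+b,0),\qquad (a-b,0). \]
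The line $O\vee(1,b)$ meets the line $X=a$ at $(a,ab)$. If $a\neq 0$, then $O\vee(a,b)$ meets the line $X=1$ at $(1,b/a)$. This gives the four arithmetic operations without degeneration.

\medskip

\textbf{Step 3}. For a root step, the line $O\vee(p,q)$ has $u$-value $w/\overline{w}$. Take a bisector of this line and the real axis, and then a bisector $\ell$ of the result and the real axis. By equation~\eqref{eq:bisector}, the four possible pairs of choices correspond to the four solutions $v=u(\ell)$ of $v^4=w/\overline{w}$.

It remains to construct the point $u(\ell)$ from the line $\ell$. Set
\[ R_1:=\ell\wedge\{X=1\},\qquad R_2:=(R_1\vee E_0)\wedge\{X=-1\}, \]
\[ R_3:=(R_2\vee E_1)\wedge\{Y=1\}. \]
If $\ell$ has finite slope $m$, then these points are $(1,m)$, $(-1,m)$, and $(-m,1)$. If $\ell$ is vertical, then they are $E_\infty$, $E_\infty$, and $E_0$. In both cases nothing degenerates, and $\ell^\perp:=O\vee R_3$ is perpendicular to $\ell$. The point
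\[ \big((\ell^\perp\wedge\ell_\infty)\vee(2,0)\big)\wedge\ell \]
is the foot of the perpendicular from $(2,0)$ to $\ell$. If $\ell$ has angle $\theta$, then this point is $2e^{i\theta}\cos\theta=1+u(\ell)$. Step~2 now gives $\re v$ and $\im v$, which proves statement~(1).

\medskip

\textbf{Step 4}. For statement~(2), keep the arithmetic steps unchanged. For a root step, form $(p+iq)/(p-iq)$, take two successive square roots to obtain $v$, and return
\[ \frac{v+v^{-1}}{2}\qquad\text{and}\qquad\frac{v-v^{-1}}{2i}. \]
If the input is real, then by induction $p$ and $q$ are real, and by regularity they are not both zero. Both radicands and $v$ therefore have absolute value $1$, and the returned values are $\re v$ and $\im v$. The final assertions of the lemma are clear from these descriptions.
\end{proof}

The proof uses only finitely many fixed points, all of which can be obtained from the vertices of the unit square by joins and meets.

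\subsection{Components of semialgebraic sets}

We will use the following theorem of Canny \cite{Can88}; see also \cite{Can93} for roadmaps of general semialgebraic sets.

\begin{thm}[Canny]
\label{thm:canny}
Let $S\subseteq\RR^r$ be given by a Boolean combination of polynomial equations and inequalities of bounded degree with rational coefficients. Given two rational points of $S$, one can decide whether they lie in the same connected component of $S$ in space polynomial in the length of the input.
\end{thm}

The next lemma will let us apply this theorem when the motion is prescribed.

\begin{lemma}
\label{lem:section}
Let $S\subseteq[0,1]\times\RR^r$ be semialgebraic, and suppose that the projection $S\to[0,1]$ is locally injective. Two points $(0,A)$ and $(1,B)$ of $S$ lie in the same component if and only if $S$ contains the graph of a continuous map $y:[0,1]\to\RR^r$ with $y(0)=A$ and $y(1)=B$.
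\end{lemma}

\begin{proof}
Such a graph is connected. Conversely, components of semialgebraic sets are path connected, so two distinct points in the same component are joined by an injective path. The projection of this path is a continuous, locally injective function on an interval, and hence it is strictly monotone. Reparametrizing the path by its projection gives $y$.
\end{proof}

\section{The case of two bisectors}
\label{sec:two}

\subsection{A sign change arising from one revolution}

For $c\in\RR$ and $\zeta$ on the unit circle, consider the point
\begin{equation}
\label{eq:w}
w:=1+c(\zeta-1).
\end{equation}
Its imaginary part is $c\im\zeta$, which vanishes only if $c=0$ or $\zeta=\pm1$. If $c=0$ or $\zeta=1$, then $w=1$. Therefore,
\begin{equation}
\label{eq:slit}
w\notin(-\infty,0]\quad\text{whenever}\quad\zeta\neq-1 .
\end{equation}
As $\zeta$ goes around the circle, the winding of $w$ about $O$ thus depends on the value of $c$ at only one moment, however $c$ varies in between.

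\begin{lemma}
\label{lem:switch}
Let $\tau\in\ZZ$, and let $s_0:=\tau+1/2$. Let $c:[\tau,\tau+1]\to\RR$ be continuous with $c(s_0)\neq1/2$, and set
\[ w(s):=1+c(s)\big(e^{2\pi is}-1\big). \]
Then $w$ does not vanish. Let $v$ be a continuous function with $v^4=w/\overline{w}$ and $v(\tau)=\varepsilon\in\{\pm1\}$. Then:
\begin{enumerate}
\item $v(\tau+1)=\varepsilon$ if $c(s_0)<1/2$, and $v(\tau+1)=-\varepsilon$ if $c(s_0)>1/2$.
\item In both cases, $\re v(s_0)+\im v(s_0)=\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w(s_0)=1-2c(s_0)\neq0$, so $w$ does not vanish by~\eqref{eq:slit}. The functions $v^2$ and $w/|w|$ are continuous square roots of $w/\overline{w}$ that agree at $\tau$, and hence they are equal. For $s\neq s_0$, let $\phi(s)\in(-\pi,\pi)$ be the principal argument of $w(s)$. By~\eqref{eq:slit}, it is continuous on each side of $s_0$, and $\phi(\tau)=\phi(\tau+1)=0$.

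\medskip

\textbf{Case 1}: $c(s_0)<1/2$. Then $w(s_0)>0$, so $\phi$ extends continuously with $\phi(s_0)=0$. Thus, $v=\varepsilon e^{i\phi/2}$ throughout, and $v(s_0)=v(\tau+1)=\varepsilon$.

\medskip

\textbf{Case 2}: $c(s_0)>1/2$. Then $w(s_0)<0$. Near $s_0$, the function $\im w=c(s)\sin 2\pi s$ is positive for $s<s_0$ and negative for $s>s_0$. Hence $\phi$ tends to $\pi$ from the left and to $-\pi$ from the right. By continuity, $v=\varepsilon e^{i\phi/2}$ on the first half of the interval, $v(s_0)=i\varepsilon$, and $v=-\varepsilon e^{i\phi/2}$ on the second half. In particular, $v(\tau+1)=-\varepsilon$.
\end{proof}

Statement~(1) says that $v$ stores a bit, which $c$ can flip once in each revolution. Statement~(2) will be used in Section~\ref{sec:nested} to read the old value of that bit.

\subsection{Counting satisfying assignments}

To obtain many revolutions, let $N\geq1$ be an integer, and define
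\begin{equation}
\label{eq:clock}
s:=\frac{4N}{\pi}\arctan x,\qquad
\eta:=\frac{1-x^2+2ix}{1+x^2}=e^{\pi is/(2N)},\qquad
\zeta:=\eta^{4N}=e^{2\pi is}.
\end{equation}
As $x$ increases from $0$ to $1$, the parameter $s$ increases from $0$ to $N$. Our programs do not compute $s$, but they compute $\zeta$ from $x$ in $O(1+\log N)$ steps by repeated squaring.

We write Boolean formulas and circuits using negation, conjunction, and constants. Their \emph{arithmetization} is obtained by replacing $\neg a$ by $1-a$, and the conjunction of $a$ and $b$ by $ab$.

\begin{thm}
\label{thm:parity}
\textsc{Tracing} and \textsc{Reachability} are $\parityP$-hard for constructions with one free point and two bisectors. \textsc{Continuation} is $\parityP$-hard for radical programs with one square root.
\end{thm}

\begin{proof}
It is $\parityP$-complete to decide whether a Boolean formula has an odd number of satisfying assignments \cite{PZ}. Let $\varphi$ be a formula in $L$ variables with $J\geq1$ leaves. Use~\eqref{eq:clock} with $N:=2^L$, and write $\varphi(\tau)$ for the value of $\varphi$ on the binary digits of $\tau \bmod N$. Let $M$ be the least power of $2$ that is at least $4NJ$. For $0\leq k<L$, compute
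\[ a_k:=\im\eta^{2^{L+1-k}}=\sin\frac{\pi s}{2^k}
\qquad\text{and}\qquad
\beta_k:=\frac{(1-a_k)^M}{(1-a_k)^M+(1+a_k)^M}\in[0,1]. \]
The denominator is at least $1$. Let $c$ be the arithmetization of $\varphi$ evaluated at the $\beta_k$, define $w$ by~\eqref{eq:w}, and apply one root step to $w$. This angle program has polynomial size.

Suppose that $s=\tau+1/2$ with $\tau\in\ZZ$. Then $a_k$ is positive if the $k$-th binary digit of $\tau\bmod N$ is $0$, and negative if it is $1$. In addition,
\[ |a_k|\geq\sin(\pi/2^{k+1})\geq2^{-k}\geq1/N. \]
Hence $\beta_k$ differs from that digit by at most $(1-1/N)^M\leq e^{-4J}<1/(4J)$. For numbers in $[0,1]$, the error in a product is at most the sum of the errors in its factors. It follows that $|c-\varphi(\tau)|<1/4$. Together with~\eqref{eq:slit}, this shows that the program is regular.

By Lemma~\ref{lem:switch}.(1), the run with $v=1$ at $x=0$ continues to the run with
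\[ v=(-1)^{\varphi(0)+\varphi(1)+\cdots+\varphi(N-1)} \]
at $x=1$. At both endpoints we have $\eta^4=1$, $a_k=0$, and $\beta_k=1/2$. Since $\varphi$ is a formula, the runs there consist of rational numbers of polynomial length. Apply Lemma~\ref{lem:translate}.(1), taking $A$ to be the instance with $P=0$ and $v=1$, and $B$ the instance with $P=1$ and $v=-1$. The configuration space is a trivial covering of the plane. Both \textsc{Tracing} and \textsc{Reachability} therefore have a positive answer exactly when the number of satisfying assignments is odd.

For \textsc{Continuation}, replace the root step by a single square root $y$ of $w$. The function $y/|y|$ is a continuous fourth root of $w/\overline{w}$, and it equals $y$ at both endpoints, so the same argument applies.
\end{proof}

By Toda's theorem \cite{Toda}, these restricted problems are already hard for the whole polynomial hierarchy under randomized reductions.

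\section{The case of nested bisectors}
\label{sec:nested}

Let $T_n$ be the binary rooted tree whose nodes are the words of length at most $n$ in the symbols $0,1$. An automorphism $\sigma\in\Aut(T_n)$ acts on the leaves $b\in\{0,1\}^n$ by
\begin{equation}
\label{eq:portrait}
\sigma(b)_j\equiv b_j+g_j(b_1,\ldots,b_{j-1})\pmod 2\qquad\text{for }1\leq j\leq n,
\end{equation}
where the $g_j$ are Boolean functions and $g_1$ is constant. Conversely, any such functions define an automorphism. We say that $\sigma$ is \emph{given by circuits} if each $g_j$ is given by a Boolean circuit.

\subsection{A preliminary result regarding powers of tree automorphisms}

We may think of~\eqref{eq:portrait} as one step of a machine with $n$ one-bit registers. The decision to flip a register can depend only on earlier registers. In particular, a register cannot be cleared by reading its own contents. We will clear it by repeating the computation that filled it, in the manner of Bennett \cite{Ben}. For related hardness results, see \cite{Epp} on iterating general bijections and \cite{BFLW} on compressed words in groups acting on trees.

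\begin{thm}
\label{thm:power}
From a quantified Boolean formula $\Phi$, one can compute in polynomial time an automorphism $\sigma\in\Aut(T_n)$ given by circuits, and a power $N$ of $2$, such that
\[ \sigma^N(0,\ldots,0,0)=\begin{cases}
(0,\ldots,0,1) & \text{if $\Phi$ is true},\\
(0,\ldots,0,0) & \text{if $\Phi$ is false}.
\end{cases} \]
\end{thm}

\begin{proof}
Write $\Phi=Q_1x_1\cdots Q_mx_m\,\varphi(x_1,\ldots,x_m)$. For a word $d=d_1\cdots d_j$ in the digits $0,1,2,3$, with $0\leq j\leq m$, let $\val(d)\in\{0,1\}$ be the truth value of
\[ Q_{j+1}x_{j+1}\cdots Q_mx_m\,\varphi(d_1\bmod2,\ldots,d_j\bmod2,x_{j+1},\ldots,x_m). \]

\medskip

\textbf{Step 1}. We define $\sigma$. Let $N:=4^{m+1}$. The first $2m+2$ registers hold a counter $\tau\in\{0,\ldots,N-1\}$, least significant bit first. They are followed by the registers
\[ r_m^0,\ r_m^1,\ r_{m-1}^0,\ r_{m-1}^1,\ \ldots,\ r_1^0,\ r_1^1,\ z, \]
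in this order. Write $\tau$ in base $4$ as $d_1\cdots d_{m+1}$, most significant digit first. Set
\[ h_m:=\varphi(d_1\bmod2,\ldots,d_m\bmod2). \]
For $0\leq j<m$, let $h_j$ be the conjunction of $r_{j+1}^0$ and $r_{j+1}^1$ if $Q_{j+1}$ is $\forall$, and their disjunction if $Q_{j+1}$ is $\exists$.

One application of $\sigma$ makes the following changes simultaneously, using the old contents of all registers.
\begin{itemize}
\item The counter is increased by $1$ modulo $N$.
\item If $\tau=d_1\cdots d_j20\cdots0$ with $1\leq j\leq m$, then $h_j$ is added modulo $2$ to $r_j^{\,d_j\bmod2}$.
\item If $\tau=20\cdots0$, then $h_0$ is added modulo $2$ to $z$.
\end{itemize}
A counter bit flips exactly when all earlier counter bits are $1$. Whether $r_j^0$ or $r_j^1$ flips depends only on the counter and, for $j<m$, on $r_{j+1}^0$ and $r_{j+1}^1$. Whether $z$ flips depends only on the counter and on $r_1^0$ and $r_1^1$. Thus, $\sigma$ has the form~\eqref{eq:portrait}, with circuits of polynomial size.

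\medskip

\textbf{Step 2}. Start with all registers zero, and label the first $N$ steps by the value of the counter at the start of the step. For a word $d$ of length $j\leq m$, let $I(d)$ be the interval of steps whose base $4$ expansion begins with $d$, and let $t(d):=d20\cdots0\in I(d)$.

We claim that if $r_k^0=r_k^1=0$ for all $k>j$ at the start of $I(d)$, then these registers are again zero at the end of $I(d)$, and $h_j=\val(d)$ at the start of step $t(d)$.

We use downward induction on $j$. For $j=m$, there are no such registers, and $h_m=\val(d)$ by definition. For $j<m$, the interval $I(d)$ consists of the four consecutive intervals $I(d0)$, $I(d1)$, $I(d2)$, $I(d3)$. Apply the inductive hypothesis to each in turn. It shows that the registers with $k>j+1$ are zero at the start and end of each of them. It also shows that during $I(da)$, the only change to $r_{j+1}^0$ and $r_{j+1}^1$ is that $\val(da)$ is added to $r_{j+1}^{\,a\bmod2}$, at step $t(da)$.

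Now $t(d)$ is the first step of $I(d2)$. At its start, we therefore have
\[ r_{j+1}^0=\val(d0)\qquad\text{and}\qquad r_{j+1}^1=\val(d1), \]
so that $h_j=\val(d)$. Since $\val(d2)=\val(d0)$ and $\val(d3)=\val(d1)$, the last two intervals return both registers to zero. This proves the claim.

\medskip

\textbf{Step 3}. Apply the claim to the empty word. After $N$ steps, the counter and all the registers $r_k^0,r_k^1$ are zero. The register $z$ has been updated only at step $20\cdots0$, when the truth value of $\Phi$ was added to it.
\end{proof}

\subsection{The action of monodromy}

We now give each level of the tree its own root step, in such a way that one revolution of $\zeta$ applies $\sigma$ once.

\begin{thm}
\label{thm:realize}
Let $\sigma\in\Aut(T_n)$ be given by circuits, and let $N\geq1$. One can compute in polynomial time a regular angle program with $n$ root steps, whose chosen roots $v_1,\ldots,v_n$ have the following properties.
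\begin{enumerate}
\item For $x\in\{0,1\}$ and $b\in\{0,1\}^n$, there is a run $\rho(x,b)$ with input $x$ and $v_j=(-1)^{b_j}$ for all $j$. Its values are integers of absolute value at most $2$.
\item The continuation of $\rho(0,b)$ is $\rho(1,\sigma^N(b))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\hat g_j$ be the arithmetization of the circuit for $g_j$. The program first computes $\zeta$ as in~\eqref{eq:clock}. Then, for $j=1,\ldots,n$, it computes
\begin{equation}
\label{eq:tower}
\begin{aligned}
c_j&:=\hat g_j(\beta_1,\ldots,\beta_{j-1}), &\qquad w_j&:=1+c_j(\zeta-1),\\
v_j^4&=w_j/\overline{w_j}, & \beta_j&:=\frac{1-\re v_j-\im v_j}{2}.
\end{aligned}
\end{equation}

\medskip

\textbf{Step 1}. We show that the program is regular. The only divisors are $2$ and $1+x^2$. If $\zeta\neq-1$, then every $w_j$ is nonzero by~\eqref{eq:slit}.

If $\zeta=\pm1$, we claim that $w_j=\pm1$ and $\beta_j\in\{0,1\}$ for all $j$, whatever roots are chosen. Suppose this holds for all smaller indices. Then $c_j\in\{0,1\}$, so $w_j\in\{1,\zeta\}$. Hence $v_j^4=1$, so that $\re v_j+\im v_j=\pm1$ and $\beta_j\in\{0,1\}$. The claim follows, and with it regularity.

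\medskip

\textbf{Step 2}. For $x\in\{0,1\}$, we have $\eta\in\{1,i\}$ and $\zeta=1$. Thus, every $w_j$ equals $1$, and any signs $v_j=\pm1$ may be chosen. All powers of $\eta$ are fourth roots of unity, and all gates of the circuits take values in $\{0,1\}$. Statement~(1) follows by inspection of~\eqref{eq:clock} and~\eqref{eq:tower}.

\medskip

\textbf{Step 3}. Extend $\rho(0,b)$ to a continuous family of runs, and regard its values as functions of $s\in[0,N]$. We claim that for every integer $0\leq\tau\leq N$,
\begin{equation}
\label{eq:state}
v_j(\tau)=(-1)^{\sigma^\tau(b)_j}\qquad\text{for }1\leq j\leq n.
\end{equation}
This holds for $\tau=0$. Assume it for some $\tau<N$, and write $a:=\sigma^\tau(b)$ and $s_0:=\tau+1/2$. By Step~1, we have $c_j(s_0)\in\{0,1\}$, so Lemma~\ref{lem:switch} applies to every $v_j$ on $[\tau,\tau+1]$. Statement~(2) of that lemma gives $\beta_j(s_0)=a_j$ for all $j$. Therefore,
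\[ c_j(s_0)=g_j(a_1,\ldots,a_{j-1}). \]
Statement~(1) of the lemma now gives
\[ v_j(\tau+1)=(-1)^{a_j+g_j(a_1,\ldots,a_{j-1})}=(-1)^{\sigma(a)_j}. \]
This proves~\eqref{eq:state} by induction, and the case $\tau=N$ is statement~(2) of the theorem.
\end{proof}

\section{Obtaining the completeness results}
\label{sec:obtain}

\subsection{Upper bounds}

\begin{prop}
\label{prop:upper}
The problems of Definitions~\ref{def:problems} and~\ref{def:algebraic} belong to $\PSPACE$.
\end{prop}

\begin{proof}
Represent a point or line with homogeneous coordinate vector $a\in\RR^3$ by the matrix $M:=aa^{\mathsf T}/(a^{\mathsf T}a)$. This identifies the projective plane with the set of symmetric $3\times3$ matrices satisfying $M^2=M$ and $\operatorname{tr}M=1$. Rational objects have rational matrices. Incidence of a point $M$ and a line $M'$ is the condition $\operatorname{tr}(MM')=0$. A line $\ell$ through $O$ has coordinates $(a_1,a_2,0)$, and
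\[ u(\ell)=M_{22}-M_{11}-2iM_{12}. \]
The configuration space is therefore a semialgebraic set with a description of polynomial length and bounded degree. Theorem~\ref{thm:canny} decides \textsc{Reachability}.

For \textsc{Tracing}, let $S$ be the set of pairs $(t,C)$, where $t\in[0,1]$ and $C$ is an instance whose free points are in their prescribed positions at time $t$. For each free point, this is a condition $Ma(t)=a(t)$, where $a(t)$ has entries of degree at most $1$ in $t$. Joins and meets are determined by their inputs, and the two choices for a bisector are perpendicular. By induction along the construction, two sufficiently close instances with the same free points are equal. Hence $S\to[0,1]$ is locally injective, and Lemma~\ref{lem:section} and Theorem~\ref{thm:canny} apply.

For \textsc{Homotopy}, write $F_t:=(1-t)F_0+tF_1$. Let $S$ be the set of triples $(t,y,Z)$, where $t\in[0,1]$, $F_t(y)=0$, and $Z$ is a matrix with $DF_t(y)Z=I$. After separating real and imaginary parts, these conditions have bounded degree, and the two given zeros determine rational points of $S$. The projection to $[0,1]$ is locally injective by the implicit function theorem, so the same two results apply.

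Finally, \textsc{Continuation} reduces to \textsc{Homotopy}. Let the first component of $F_t$ be $y_0-t$. For each later variable $y_j$, take the appropriate polynomial among
\begin{equation}
\label{eq:system}
y_j-\gamma,\qquad y_j-(y_k\pm y_l),\qquad y_j-y_ky_l,\qquad y_ly_j-y_k,\qquad y_j^2-y_k,
\end{equation}
where $\gamma\in\QQ(i)$ and $k,l<j$. The Jacobian matrix is triangular, with diagonal entries of the form $1$, $y_l$, or $2y_j$. The nonsingular zeros of $F_t$ are thus exactly the instances with input $t$.
\end{proof}

\subsection{The general statement}

\begin{thm}
\label{thm:general}
The problems \textsc{Tracing}, \textsc{Reachability}, \textsc{Continuation}, and \textsc{Homotopy} are $\PSPACE$-complete. They remain $\PSPACE$-hard under the following restrictions.
\begin{enumerate}
\item For \textsc{Tracing} and \textsc{Reachability}, the input has the four properties listed in Theorem~\ref{thm:main}.
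\item For \textsc{Continuation}, all divisors are nonzero and all radicands have absolute value $1$, for every real input and every choice of square roots.
\item For \textsc{Homotopy}, all zeros of $(1-t)F_0+tF_1$ are nonsingular for $0\leq t\leq1$, and their number does not depend on $t$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:upper} gives membership in $\PSPACE$. For hardness, we reduce from the truth of quantified Boolean formulas, which is $\PSPACE$-complete \cite{SM}.

Given $\Phi$, compute $\sigma$ and $N$ by Theorem~\ref{thm:power}, and then the angle program of Theorem~\ref{thm:realize}. Set
\[ \rho_A:=\rho\big(0,(0,\ldots,0,0)\big)\qquad\text{and}\qquad\rho_B:=\rho\big(1,(0,\ldots,0,1)\big). \]
Both runs can be written down in polynomial time, and $\rho_B$ is the continuation of $\rho_A$ if and only if $\Phi$ is true.

Apply Lemma~\ref{lem:translate}.(1). Let $A$ and $B$ be the instances given by these runs, with the free point at $0$ and $1$ respectively. The configuration space is a covering of the plane with $4^n$ sheets, so it is a disjoint union of $4^n$ planes. Each of \textsc{Tracing} and \textsc{Reachability} asks whether $A$ and $B$ lie on the same sheet, which happens exactly when $\Phi$ is true. The first three properties in Theorem~\ref{thm:main} are now clear. The fourth follows from Theorem~\ref{thm:realize}.(1) and the last assertion of Lemma~\ref{lem:translate}. This proves statement~(1).

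Applying Lemma~\ref{lem:translate}.(2) to the same program and runs proves statement~(2). Finally, convert that radical program into the system~\eqref{eq:system}. For real $t$, solving the equations in order never produces a zero divisor or radicand. Hence $F_t$ has exactly $4^n$ zeros, all nonsingular, which proves statement~(3).
\end{proof}

\begin{remark}
Rational instances suffice for the lower bounds, but the upper bounds do not depend on this input format. Suppose that the two points $A,B$ of the relevant set $S\subseteq\RR^r$ are algebraic, each specified as the unique solution of a system of polynomial conditions of bounded degree. Attach to $S\times\{0\}$ the segment from $(A,0)$ to $(0,1)$ and the segment from $(B,0)$ to $(0,-1)$. Homogenizing the given conditions describes these segments in bounded degree. We may then apply Theorem~\ref{thm:canny} to the rational points $(0,\pm1)$.
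\end{remark}

\begin{remark}
\label{rem:complex}
One can also ask whether two instances of a radical program are joined by some path of instances, with the input free to move in $\CC$. This problem belongs to $\PSPACE$ by Theorem~\ref{thm:canny}. It becomes $\PSPACE$-hard if a bound on the length of the path of the input is imposed, since a path of length at most $1$ from $0$ to $1$ must follow the segment. Without such a bound, our argument gives no lower bound: the functions $w_j$ can have zeros off the real axis, and loops around them can join sheets that are separate over $\RR$. We leave the complexity of this unrestricted problem open.
\end{remark}

\begin{thebibliography}{BFLW22}

\bibitem[BFLW22]{BFLW}
L.~Bartholdi, M.~Figelius, M.~Lohrey, and A.~Wei\ss,
\emph{Groups with ALOGTIME-hard word problems and PSPACE-complete compressed word problems},
ACM Trans. Comput. Theory \textbf{14} (2022).

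\bibitem[Ben73]{Ben}
C.~H. Bennett, \emph{Logical reversibility of computation},
IBM J. Res. Develop. \textbf{17} (1973), 525--532.

\bibitem[Can88]{Can88}
J.~Canny, \emph{Some algebraic and geometric computations in PSPACE},
Proc. 20th ACM Symposium on Theory of Computing, 1988, 460--467.

\bibitem[Can93]{Can93}
J.~Canny, \emph{Computing roadmaps of general semi-algebraic sets},
Comput. J. \textbf{36} (1993), 504--514.

\bibitem[DB06]{DB}
B.~Denner-Broser, \emph{On the decidability of tracing problems in dynamic geometry},
Automated Deduction in Geometry (ADG 2004), Lecture Notes in Comput. Sci., vol.~3763, Springer, 2006, 111--129.

\bibitem[Epp23]{Epp}
D.~Eppstein, \emph{The complexity of iterated reversible computation},
TheoretiCS \textbf{2} (2023).

\bibitem[GPS13]{GPS}
P.~W. Goldberg, C.~H. Papadimitriou, and R.~Savani,
\emph{The complexity of the homotopy method, equilibrium selection, and Lemke--Howson solutions},
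ACM Trans. Econ. Comput. \textbf{1} (2013), no.~2.

\bibitem[HJW84]{HJW}
J.~Hopcroft, D.~Joseph, and S.~Whitesides,
\emph{Movement problems for 2-dimensional linkages},
SIAM J. Comput. \textbf{13} (1984), 610--629.

\bibitem[Kra16]{Kra}
S.~Kranich, \emph{Continuity in dynamic geometry: An algorithmic approach},
Dissertation, Technische Universit\"at M\"unchen, 2016.

\bibitem[Pla84]{Pla}
D.~A. Plaisted, \emph{New NP-hard and NP-complete polynomial and integer divisibility problems},
Theoret. Comput. Sci. \textbf{31} (1984), 125--138.

\bibitem[PZ83]{PZ}
C.~H. Papadimitriou and S.~Zachos, \emph{Two remarks on the power of counting},
Theoretical Computer Science (6th GI Conference), Lecture Notes in Comput. Sci., vol.~145, Springer, 1983, 269--275.

\bibitem[Rei79]{Reif}
J.~H. Reif, \emph{Complexity of the mover's problem and generalizations},
Proc. 20th IEEE Symposium on Foundations of Computer Science, 1979, 421--427.

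\bibitem[RK02]{RK}
J.~Richter-Gebert and U.~H. Kortenkamp, \emph{Complexity issues in dynamic geometry},
Foundations of Computational Mathematics (Hong Kong, 2000), World Scientific, 2002, 355--404.
Also Technical Report B-00-22, Freie Universit\"at Berlin.

\bibitem[SM73]{SM}
L.~J. Stockmeyer and A.~R. Meyer, \emph{Word problems requiring exponential time},
Proc. 5th ACM Symposium on Theory of Computing, 1973, 1--9.

\bibitem[Tod91]{Toda}
S.~Toda, \emph{PP is as hard as the polynomial-time hierarchy},
SIAM J. Comput. \textbf{20} (1991), 865--877.

\end{thebibliography}

\end{document}
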